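\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmNoNumber}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakq}{\mathfrak{q}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Proj}{Proj}
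\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Embeddings of invariant rings]{On embeddings of invariant rings and their nullcones\\ in regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a reductive group acting linearly on a polynomial ring over a field of characteristic $p>0$. The natural embedding of the invariant ring is typically not pure. Even for determinantal rings, it is open whether some other embedding in a regular ring is pure. In this article, we rule out two broad classes of embeddings, in every positive characteristic.

The usual sources of purity are finite extensions, faithfully flat extensions, invariants of linearly reductive groups, and retractions. We show that no chain of these, separable or not, connects a regular ring to the invariant ring of a semisimple group acting on enough copies of a nontrivial simple module. We determine precisely when such a chain exists for the determinantal, symmetric determinantal, Pfaffian, and Pl\"ucker rings, and for the symplectic nullcone. We also treat the varieties of complexes.

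For a reductive group whose quotient map is a principal bundle outside codimension three, we show that no pure embedding of the invariant ring in a smooth algebra lifts modulo $p^2$, unless the identity component of the group is a torus.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a reductive group acting linearly on a polynomial ring $S$ over an algebraically closed field $\KK$, and let $R$ be the invariant ring. In characteristic zero, the Reynolds operator makes $R$ a direct summand of $S$, hence a pure subring. This accounts for most of the good properties of $R$. In positive characteristic, Hochster, Jeffries, Pandey, and Singh studied local cohomology supported on the \emph{nullcone} $S/\mathfrak{m}_RS$, and found that the natural embeddings of the classical invariant rings are almost never pure \cite[Theorem 1.1]{HJPS}. Yet these rings are $F$-regular \cite[\S 7]{HH}, as a pure subring of a regular ring would be. So are the symplectic nullcone and the components of the general linear nullcone \cite{PTW}.

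The natural embedding is only one of many, and positive characteristic has embeddings of its own. As a first example, consider the finite extension
\begin{equation}\label{eqn-example}
\KK[y_1,z_1,\dots,y_t,z_t,w]\Big/\Big(w^p-\sum y_iz_i\Big)\ \subseteq\ \KK[y_1^{1/p},z_1^{1/p},\dots,y_t^{1/p},z_t^{1/p}].
\end{equation}
The hypersurface is $F$-regular, so this extension splits. For $p=2$, we see that the cone over any smooth quadric of odd dimension is a direct summand of a polynomial ring. Whether a classical invariant ring is a pure subring of \emph{some} polynomial ring is left open in \cite[\S 1]{HJPS}. The first case is the Pl\"ucker quadric, which has dimension four.

The objective of this paper is to show that the usual ways of producing pure subrings cannot give such an embedding, however they are combined. We call a homomorphism of finitely generated $\KK$-algebras an \emph{elementary step} if it is
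\begin{enumerate}[\quad\rm(i)]
\item finite, and surjective on spectra; or
\item faithfully flat; or
\item the inclusion of the degree zero part in a $\ZZ$-graded ring.
\end{enumerate}
A homomorphism $R\to T$ is \emph{elementary} if there is a map $T\to R'$ such that $R\to R'$ is a composition of elementary steps. This class is closed under composition. It contains all finite extensions, including inseparable and wildly ramified ones, and the inclusion of the invariants of any linearly reductive group scheme. The gradings used in different steps need not be related to each other, or to the grading of $R$.

\begin{thmNoNumber}[Theorem \ref{thm-semisimple}]
Let $G$ be a connected semisimple group, $W$ a nontrivial simple $G$-module, and $V$ a finite dimensional $G$-module having $W^{\oplus(\dim W+2)}$ as a direct summand. Then $\KK[V]^G$ has no elementary homomorphism to a regular ring.
\end{thmNoNumber}

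The number of copies is sharp for the special linear and symplectic groups. For the classical rings, we give a complete classification.

\begin{thmNoNumber}[Theorems \ref{thm-classical}, \ref{thm-nullcones}]
Each ring below has an elementary homomorphism to a regular ring precisely in the stated cases.
\begin{enumerate}[\quad\rm(1)]
\item $\KK[X]/I_{t+1}(X)$, for $X$ generic of size $m\times n$: when $t=1$ or $\min\{m,n\}\le t$.
\item $\KK[X]/\Pf_{2t+2}(X)$, for $X$ alternating of size $n$: when $n\le 2t+1$.
\item $\KK[X]/I_{d+1}(X)$, for $X$ symmetric of size $n$: when $n\le d$, or $d=1$, or $d=2$ and $p$ is odd.
\item The Pl\"ucker ring of $\Gr(d,n)$: when $d=1$ or $d\ge n-1$.
\item The symplectic nullcone of a $2t\times n$ matrix: when $t=1$ or $n=1$.
\end{enumerate}
\end{thmNoNumber}

We next turn to pure embeddings that need not be elementary.

\begin{thmNoNumber}[Theorem \ref{thm-lift}]
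Let $G$ be a reductive group and $V$ a $G$-module whose quotient map is a principal $G$-bundle outside a subset of $V$ of codimension at least three. If some pure homomorphism from $\KK[V]^G$ to a smooth $\KK$-algebra lifts modulo $p^2$, then the identity component of $G$ is a torus.
\end{thmNoNumber}

These results do not settle the question of \cite{HJPS} in full. They leave open a pure embedding that is neither elementary nor liftable; see Question \ref{que-final}.

Let us review the closest earlier work. Jeffries and Singh determined which of the rings in (1)--(3), taken over the $p$-adic integers, are direct summands of polynomial rings \cite[Theorem 9.1]{JS}. Their list is the same as ours. Their method is to lift differential operators, so it does not see embeddings that exist only in characteristic $p$. Graded direct summands of polynomial rings have finite $F$-representation type \cite[Proposition 3.1.6]{SV}, but so does the Pl\"ucker ring of $\Gr(2,n)$ for $p\ge\max\{n-2,3\}$ \cite{RSV}. Our last theorem goes through the liftability of the Frobenius map. This is known to fail for many homogeneous spaces \cite{BTLM, AWZ} and for ordinary double points of dimension at least five \cite{Zd}. We give a uniform argument for all reductive groups.

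The first two theorems rest on rational curves along which the cotangent bundle has a section. The use of such curves to obstruct finite covers goes back to Lazarsfeld \cite{La}; see also \cite{PS, OW}. That they move too much to be compatible with a toric structure is the idea behind the treatment of homogeneous spaces in \cite{AWZ}. Two further steps are needed here. First, we express the positivity of the curves as a maximum principle for a finite set of valuations, and carry it through each elementary step. The critical construction, in \S\ref{ssec-construct}, is in the spirit of Perron's method for the Dirichlet problem. Second, we use jets of all orders in place of derivatives, which removes any need for separability.

\section{Elementary homomorphisms}

\begin{cnv}
Throughout, $\KK$ is an algebraically closed field of characteristic $p>0$, and all rings are $\KK$-algebras. Regular rings are Noetherian, but need not be finitely generated or graded. Valuations take values in $\RR$.
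\end{cnv}

Each of the three kinds of elementary step is stable under base change. It follows that a composition of elementary homomorphisms of finitely generated algebras is elementary. A homomorphism with a retraction is elementary, by the empty chain of steps.

Let $\Gamma$ be a linearly reductive group scheme acting on a finitely generated algebra $A$. By Nagata's theorem, $\Gamma$ has a normal subtorus $\Gamma'$ with finite quotient. The extension $A^\Gamma\subseteq A^{\Gamma'}$ is finite, and $A^{\Gamma'}\subseteq A$ is a composition of steps of type (iii). Thus $A^\Gamma\subseteq A$ is elementary.

\begin{lem}\label{lem-permanence}
If $R$ has an elementary homomorphism to a regular ring, then so does each localization $R[1/h]$, each algebra retract of $R$, and each subalgebra over which $R$ is finite.
\end{lem}

\begin{proof}
Let $R\to T\to R'$ be as in the definition, with $T$ regular. The first assertion follows by inverting $h$, and the last by adding one step. If $Q\to R\to Q$ is the identity, then $Q\to Q\otimes_RR'$ is a composition of elementary steps, and it factors as $Q\to R\to T\to Q\otimes_RR'$.
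\end{proof}

\section{A maximum principle survives elementary steps}

\subsection{Generalities}
Let $R$ be a finitely generated $\NN$-graded domain with $R_0=\KK$ and $R\neq\KK$. We rescale the grading so that the degrees generate $\ZZ$. Then $\Frac R=L(\rho)$, where $L$ is the field of fractions of degree zero and $\rho$ has degree one. Write $\operatorname{ord}$ for the $\rho$-adic valuation.

\begin{dfn}
A \emph{generic rational curve} for $R$ consists of a field $k\supseteq\KK$, an integer $d>0$, and an injective homomorphism
\[
R\longrightarrow k[s,\zeta],\qquad r\longmapsto\gamma(r)\,\zeta^{\deg r}\quad\text{for $r$ homogeneous},
\]
such that $\gamma(r)\in k[s]$ has degree at most $d\deg r$, and the field $E:=k(s)$ is a regular extension of $L$.
\end{dfn}

The last condition means that $E$ is geometrically integral over $L$. Geometrically, the curves through a general point of $\Proj R$ form an irreducible and reduced family. Fix a generic rational curve for this section and the next. Set $\zeta_0=\zeta$ and $\zeta_\infty=s^d\zeta$. The rings
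\[
A_0:=k[s,\zeta_0^{\pm1}]\qquad\text{and}\qquad A_\infty:=k[s^{-1},\zeta_\infty^{\pm1}]
\]
both contain $R$. They are the two charts of the punctured cone over the curve.

For a field $M\supseteq L(\rho)$, set $M_E:=\Frac(M\otimes_LE)$; this field contains $E(\rho)=E(\zeta)$. A valuation $v$ of $M$ that extends $\operatorname{ord}$ is trivial on $L$. We extend it to $M_E$ by
\begin{equation}\label{eqn-gauss}
v\Big(\sum m_i\otimes e_i\Big)=\min_i v(m_i)\qquad\text{for $e_i\in E$ linearly independent over $L$.}
\end{equation}
This is a valuation, since $(\operatorname{gr}_vM)\otimes_LE$ is a domain.

If $M'$ is a finite extension of $M$, then every extension $w$ of $v$ to $M'_E$ again has the form \eqref{eqn-gauss}. To see this, set $v'=w|_{M'}$ and write $\kappa(-)$ for residue fields. The ring $\kappa(v')\otimes_LE$ is a domain, integral over $\kappa(v)\otimes_LE$. The latter injects into $\kappa(w)$, hence so does the former. This injectivity is the formula \eqref{eqn-gauss} for $w$.

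Now let $B\supseteq R$ be a finitely generated domain with fraction field $M$. For $i\in\{0,\infty\}$, let $\calO_i(B)$ be the integral closure in $M_E$ of the ring generated by $B$ and $A_i$. Given a finite nonempty set $\Sigma$ of valuations of $M$ extending $\operatorname{ord}$, set
\[
\nu(f):=\min_{v\in\Sigma}v(f)\qquad\text{for } f\in M_E.
\]

\begin{dfn}
A pair $(f,g)\in\calO_0(B)\times\calO_\infty(B)$ is \emph{polar} for $\Sigma$ if
\[
\nu(f)<0\qquad\text{and}\qquad\nu(f)<\nu(f-g).
\]
We say that $(B,\Sigma)$ is \emph{admissible} if there is no polar pair. The domain $B$ is admissible if this holds for some $\Sigma$.
\end{dfn}

Suppose that $(B,\Sigma)$ is admissible. Then, for $f\in\calO_0(B)$ and $g\in\calO_\infty(B)$,
\begin{equation}\label{eqn-max}
\nu(f-g)\ge0\quad\Longrightarrow\quad\nu(f)\ge0.
\end{equation}
This is the maximum principle that we need. Taking $f=g$, we see that each $v\in\Sigma$ is nonnegative on $B$.

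\begin{lem}\label{lem-base}
The pair $(R,\{\operatorname{ord}\})$ is admissible.
\end{lem}

\begin{proof}
Here $\calO_i(R)=A_i$, and $\nu$ is the $\zeta$-adic valuation. The members of a polar pair would have the same lowest term $a\zeta^j$, with $j<0$. But then $a$ lies in $k[s]\cap s^{dj}k[s^{-1}]=0$.
\end{proof}

\subsection{Finite extensions and the localization property}

\begin{lem}\label{lem-finite}
Let $(B,\Sigma)$ be admissible.
\begin{enumerate}[\quad\rm(1)]
\item Let $B\subseteq B'$ be a finite extension of domains, and $\Sigma'$ the set of all extensions of the members of $\Sigma$. Then $(B',\Sigma')$ is admissible.
\item Let $h\in B$ be such that $\Sigma_h:=\{v\in\Sigma\mid v(h)=0\}$ is nonempty. Then $(B[1/h],\Sigma_h)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Set $M'=\Frac B'$. Suppose that $(f,g)$ is polar for $\Sigma'$, and let $-c<0$ be the least value of $f$. Let $\sigma_1,\dots,\sigma_r$ be the $M_E$-embeddings of $M'_E$ in an algebraic closure, each repeated according to the inseparable degree. Extend each $v\in\Sigma$ to this algebraic closure. By the discussion following \eqref{eqn-gauss}, the valuations $v\circ\sigma_j$ are exactly the members of $\Sigma'$. So
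\[
v(\sigma_jf)\ge-c\qquad\text{and}\qquad v(\sigma_jf-\sigma_jg)>-c
\]
for all $v$ and $j$. Choose $v$ for which the first inequality is an equality for some $j$, say for exactly $i$ indices $j$. Let $f_i$ and $g_i$ be the $i$-th elementary symmetric functions of the $\sigma_jf$ and the $\sigma_jg$. They lie in $\calO_0(B)$ and $\calO_\infty(B)$ respectively. Exactly one term of $f_i$ has value $-ic$ under the chosen $v$. Therefore $\nu(f_i)=-ic<\nu(f_i-g_i)$, a contradiction.

(2) We have $\calO_i(B[1/h])=\calO_i(B)[1/h]$, and $v(h)>0$ for $v\in\Sigma\smallsetminus\Sigma_h$. If $(f,g)$ were polar for $\Sigma_h$, then $(h^nf,h^ng)$ would be polar for $\Sigma$ when $n\gg0$.
\end{proof}

\subsection{Constructing the valuations}\label{ssec-construct}

For a step of type (iii), each valuation has a line of extensions, and one has to be chosen with care. We illustrate this with an example first.

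\begin{exa}
Let $B'=\KK[y_1,y_2,z_1,z_2]$, with $y_i$ of degree $1$ and $z_i$ of degree $-1$. Its degree zero part is the Segre product $R=\KK[y_iz_j]$. Take $\gamma(y_iz_j)=\alpha_i(s)\beta_j(s)$, where the $\alpha_i$ and $\beta_j$ are generic polynomials of degrees $d_1$ and $d_2$, so that $d=d_1+d_2$. Set $\tau=y_1/\alpha_1=y_2/\alpha_2$. Then $\tau$ is a unit of $\calO_0(B')$, and $s^{d_1}\tau$ is a unit of $\calO_\infty(B')$. Hence $\tau^d/\zeta^{d_1}$ is a unit of both rings. Admissibility thus forces $v(y_i)=d_1/d$ and $v(z_j)=d_2/d$. A smaller value of $v(\tau)$ gives a polar pair of positive degree, and a larger value gives one of negative degree.
\end{exa}

In general, several valuations have to be balanced at once.

\begin{lem}\label{lem-graded}
Let $(B,\Sigma)$ be admissible, with $M=\Frac B$. Let $B'$ be a finitely generated graded subring of $M[\tau^{\pm1}]$, where $\deg\tau=1$. Assume that $B'_0=B$, that $\Frac B'=M(\tau)$, and that $B'$ has nonzero elements both of positive and of negative degree. Then $B'$ is admissible.
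\end{lem}

\begin{proof}
The integral closure of a graded ring is graded. So $\calO_i(B')$ is a graded subring of $M_E[\tau^{\pm1}]$, with degree zero part $\calO_i(B)$. For $a=(a_v)\in\RR^\Sigma$, let $\Sigma_a$ consist of the valuations
\[
v_a\Big(\sum f_n\tau^n\Big):=\min_n\big(v(f_n)+na_v\big),\qquad v\in\Sigma,
\]
and let $\nu_a$ be their minimum. This formula is compatible with \eqref{eqn-gauss}.

If $(f,g)$ is polar for $\Sigma_a$, then so is its homogeneous component in any degree where $\nu_a(f)$ is attained. Hence it suffices to exclude homogeneous polar pairs. By hypothesis, there is none of degree zero.

We use the following observation. Suppose that $\nu_a(f)<\nu_a(f-g)$ and $\nu_a(f')<\nu_a(f'-g')$, and that one member of $\Sigma_a$ attains both $\nu_a(f)$ and $\nu_a(f')$. Then, for positive integers $m$ and $n$,
\begin{equation}\label{eqn-product}
\nu_a(f^nf'^m)=n\,\nu_a(f)+m\,\nu_a(f')<\nu_a(f^nf'^m-g^ng'^m).
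\end{equation}

Let $\mathcal A\subseteq\RR^\Sigma$ be the set of all $a$ for which there is no polar pair of positive degree. It has three properties.
\begin{itemize}
\item It is closed, since being polar is an open condition on $a$.
\item It is bounded below. Indeed, take $b\ne0$ in $B'$ of positive degree. The pair $(b,b)$ is polar unless $v_a(b)\ge0$ for every $v$.
\item It is nonempty. Take $b'\neq0$ in $B'$ of degree $-n<0$, and choose $a$ with $v_a(b')=0$ for every $v$. If $(f,g)$ were polar of degree $m>0$, then $(f^nb'^m,g^nb'^m)$ would be polar of degree zero by \eqref{eqn-product}.
\end{itemize}
We may therefore choose $a\in\mathcal A$ with $\sum_va_v$ minimal. We claim that $\Sigma_a$ has no polar pair of negative degree either.

Suppose that $(f',g')$ is one, of degree $-n$. Let $J\subseteq\Sigma$ be the set of $v$ with $v_a(f')=\nu_a(f')$. Obtain $a'$ from $a$ by subtracting the same number $\theta>0$ from each coordinate in $J$. For small $\theta$, the pair $(f',g')$ is polar for $\Sigma_{a'}$, and $\nu_{a'}(f')$ is still attained exactly on $J$. By minimality, $\Sigma_{a'}$ also has a polar pair $(f,g)$ of some degree $m>0$.

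If $\nu_{a'}(f)$ is attained at a member of $J$, then \eqref{eqn-product} gives a polar pair of degree zero, which is impossible. So it is attained outside $J$. Passing from $a'$ back to $a$ raises the values of elements of positive degree on $J$, and leaves them unchanged outside $J$. Hence
\[
\nu_a(f)=\nu_{a'}(f)<\min\{0,\nu_{a'}(f-g)\}\le\min\{0,\nu_a(f-g)\}.
\]
This contradicts $a\in\mathcal A$, and proves the claim.
\end{proof}

We are now ready for the main result of this section.

\begin{thm}\label{thm-admissible}
If $R\to T$ is elementary, then there is an $R$-algebra homomorphism from $T$ to an admissible domain.
\end{thm}

\begin{proof}
By Lemma \ref{lem-base}, base change, and induction, it suffices to prove the following: if $(B,\Sigma)$ is admissible and $B\to B'$ is an elementary step, then $B'$ has a $B$-algebra map to an admissible domain.

For a step of type (i), divide $B'$ by a prime lying over $(0)$ and apply Lemma \ref{lem-finite}(1).

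Consider a step of type (ii). By Lemma \ref{lem-finite}(1) and base change, we may assume that $B$ is normal. Let $\frakq\subseteq B$ be the center of some $v\in\Sigma$. By \cite[17.16.2]{EGA}, $B'$ maps to a finitely generated $B$-algebra $B''$ that is quasi-finite and faithfully flat. Choose a prime of $B''$ over $\frakq$, and a minimal prime contained in it. The latter lies over $(0)$ by flatness. After dividing by it and normalizing, $B''$ is a normal domain, quasi-finite over $B$, with a prime over $\frakq$.

Let $\overline B$ be the integral closure of $B$ in $\Frac B''$. By Zariski's main theorem, $\Spec B''$ is open in $\Spec\overline B$. So there are a prime $\overline\frakq\subseteq\overline B$ over $\frakq$ and an element $h\in\overline B\smallsetminus\overline\frakq$ with $B''\subseteq\overline B[1/h]$. Since $B$ is normal, the primes over $\frakq$ in a finite normal extension are conjugate. Consequently, $\overline\frakq$ is the center of an extension of $v$. Both parts of Lemma \ref{lem-finite} now show that $\overline B[1/h]$ is admissible.

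Finally, consider a step of type (iii). If $B'_nB'_{-n}=0$ for all $n>0$, then the projection $B'\to B$ is a ring homomorphism, and we are done. Otherwise, $B'\otimes_BM$ has a homogeneous unit of nonzero degree. Its quotient by a maximal homogeneous ideal is then a Laurent polynomial ring $M[\tau^{\pm1}]$. After rescaling the grading, Lemma \ref{lem-graded} applies to the image of $B'$.
\end{proof}

\section{Testing for elementary embeddings}

We keep the notation of the previous section. Let $x=(x_1,\dots,x_N)$ be nonzero elements of $R$ of a common degree $c>0$. Set $P=\Proj\KK[x]$, so that $\KK(P)\subseteq L$.

\begin{thm}\label{thm-criterion}
Suppose that the generic rational curve has the following two properties.
\begin{enumerate}[\quad\rm(a)]
\item The polynomials $\gamma(x_j)$, viewed as binary forms of degree $cd$, have no common zero. Thus they define a morphism $\gamma\colon\PP^1_k\to P$.
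\item There is a global section $\omega$ of $\gamma^*\Omega_P$ whose coordinates in $E$, with respect to a basis of $\Omega_{\KK(P)/\KK}$, are linearly independent over $L$.
\end{enumerate}
Then $R$ has no elementary homomorphism to a regular ring.
\end{thm}

Condition (b) says that the covectors $\omega$ span the cotangent space of $P$, as the curve moves through a fixed general point. The proof rests on the following bound for jets. The value of a vector means the least value of its entries.

\begin{lem}\label{lem-jets}
Assume {\rm(a)} and {\rm(b)}, and let $(B,\Sigma)$ be admissible. For any homomorphism
\[
\KK[x]\longrightarrow B[\varepsilon]/(\varepsilon^{n+1}),\qquad x\longmapsto x+x^{(1)}\varepsilon+\dots+x^{(n)}\varepsilon^n,
\]
we have $\nu(x^{(n)})\ge c$.
\end{lem}

\begin{proof}
Set $D=\{f\in M\mid\nu(f)\ge0\}$ and $D_E=\{f\in M_E\mid\nu(f)\ge0\}$. These are algebras over $L$ and $E$ respectively. By \eqref{eqn-gauss}, the natural map
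\begin{equation}\label{eqn-inject}
(M/D)\otimes_LE\longrightarrow M_E/D_E
\end{equation}
is injective. By induction on $n$, the vectors $x/\rho^c$ and $x^{(j)}/\rho^c$, for $j<n$, have entries in $D$. Let $y\in(M/D)^N$ be the class of $x^{(n)}/\rho^c$. We must show that $y=0$.

Let $\Theta\subseteq L^N$ be the tangent space to $\Spec\KK[x]$ at the $L$-point $x/\rho^c$. Substitute the given jet, divided by $\rho^c$, in a homogeneous equation $F$ of $\KK[x]$. The coefficient of $\varepsilon^n$ shows that
\[
\sum_j\frac{\partial F}{\partial x_j}(x/\rho^c)\cdot x_j^{(n)}/\rho^c
\]
is a polynomial in the lower terms, hence lies in $D$. Therefore $y\in\Theta\otimes_L(M/D)$.

Each $\eta\in\Omega_{\KK(P)/\KK}$ can be written as $\ell\cdot dx/\rho^c$ with $\ell\in L^N$. Restricting $\ell$ gives a well defined linear form on $\Theta$, which we also call $\eta$. The common kernel of these forms is the line spanned by $x/\rho^c$.

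By (a) and the Euler sequence, there are vectors $\ell_0\in k[s]^N$ and $\ell_\infty\in k[s^{-1}]^N$ with
\[
\omega=\ell_0\cdot dx/\zeta_0^c=\ell_\infty\cdot dx/\zeta_\infty^c.
\]
The elements $\ell_0\cdot x^{(n)}/\zeta_0^c\in\calO_0(B)$ and $\ell_\infty\cdot x^{(n)}/\zeta_\infty^c\in\calO_\infty(B)$ both represent $\omega(y)$ in $M_E/D_E$. So $\omega(y)=0$ by \eqref{eqn-max}. Condition (b) and the injectivity of \eqref{eqn-inject} now give $\eta(y)=0$ for every $\eta\in\Omega_{\KK(P)/\KK}$. Thus $y=(x/\rho^c)\,\mu$ for some $\mu\in M/D$.

By (a) again, there are $\ell'_0\in k[s]^N$ and $\ell'_\infty\in k[s^{-1}]^N$ with $\ell'_i\cdot x/\zeta_i^c=1$. The elements $\ell'_i\cdot x^{(n)}/\zeta_i^c\in\calO_i(B)$ both represent $\mu$. A second application of \eqref{eqn-max} gives $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Suppose that $R\to T$ is elementary, with $T$ regular. By Theorem \ref{thm-admissible}, there is an $R$-algebra map $T\to B$ with $(B,\Sigma)$ admissible. By Popescu's theorem \cite{Po}, $T$ is a filtered colimit of smooth $\KK$-algebras. Since $R$ is finitely generated, the inclusion $R\subseteq B$ factors through a smooth domain, which we again call $T$.

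Fix $v\in\Sigma$. Let $\frakn$ be a maximal ideal of $T$ containing every element whose image in $B$ has positive value. The element $x_1$ is nonzero in $T$, hence in the power series ring $\widehat{T_\frakn}$. So there are an integer $n$ and a homomorphism $\phi\colon T\to\KK[\varepsilon]/(\varepsilon^{n+1})$, centered at $\frakn$, such that $\varepsilon^n$ has a nonzero coefficient in $\phi(x_1)$. The identity and $\phi$ together define a homomorphism
\[
T\longrightarrow T\times_\KK\KK[\varepsilon]/(\varepsilon^{n+1})=T[\varepsilon]/(\varepsilon^{n+1},\frakn\varepsilon).
\]
As $T$ is smooth, this lifts to a homomorphism $T\to T[\varepsilon]/(\varepsilon^{n+1})$. The resulting jet of $x$ has $x_1^{(n)}\notin\frakn$. On the other hand, Lemma \ref{lem-jets} shows that the image of $x_1^{(n)}$ in $B$ has value at least $c$. This is a contradiction.
\end{proof}

\section{Invariant rings and nullcones have no elementary embeddings}

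\subsection{Semisimple groups}

\begin{thm}\label{thm-semisimple}
Let $G$ be a connected semisimple group, $W$ a nontrivial simple $G$-module, and $V$ a finite dimensional $G$-module having $W^{\oplus(\dim W+2)}$ as a direct summand. Then $\KK[V]^G$ has no elementary homomorphism to a regular ring.
\end{thm}

\begin{proof}
Set $w=\dim W$. The invariant ring of a direct summand is an algebra retract. By Lemma \ref{lem-permanence}, we may thus take $V$ to be the space of $w\times(w+2)$ matrices, with $G$ acting on the columns. Set $R=\KK[V]^G$.

Choose a cocharacter $\lambda$ of $G$ that acts nontrivially on $W$, and a basis of $W$ with weights $a_1\le\dots\le a_w$. The weights add up to zero, so $\delta:=-a_1$ is positive. Consider the pairs $(b,u(s))$ where $b\in\KK^{w+2}$ is nonzero, and $u(s)$ is a $w\times(w+2)$ matrix of polynomials such that
\[
u(s)\,b=0\qquad\text{and}\qquad\text{row $i$ of $u(s)$ has degree at most $a_i+\delta$.}
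\]
These pairs form a vector bundle over the space of all $b$. Let $k$ be its function field, and $(b,u(s))$ its generic point. Set $\gamma(r)=r(u(s))$. The matrix
\[
u_\infty(s):=s^{-\delta}\lambda(s)^{-1}u(s)
\]
has entries in $k[s^{-1}]$. Hence $\gamma(r)$ has degree at most $\delta j$ whenever $r$ is an invariant form of degree $j$.

Write $u=u(s)$. We may use the entries of $u$ as coordinates in place of their constant terms. It follows that $u$ is a generic point of $V$, that $b$ is a generic vector of the two-dimensional space $\ker u$, and that $E=k(s)$ is purely transcendental over $\KK(V)$. Since $G$ is connected and has no nontrivial characters, $\KK(V)^G=\Frac R$. So $L$ is the fixed field of the connected group $G\times\Gm$ in $\KK(V)$. A field is separable over the fixed field of any group of automorphisms, and connectedness implies that $L$ is algebraically closed in $\KK(V)$. Therefore $E$ is regular over $L$, and we have a generic rational curve.

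Let $x$ be the list of maximal minors, which are $G$-invariant. Then $P=\Gr(w,w+2)$. For fixed $b$, the value of $u$ at a finite point, or of $u_\infty$ at infinity, ranges over a space of $w\times(w+1)$ matrices. Such matrices drop rank in codimension two. Hence the generic curve has rank $w$ at every point of $\PP^1$, which is condition (a) of Theorem \ref{thm-criterion}.

We have $\Omega_P=\mathcal S\otimes\mathcal S^\perp$, where $\mathcal S$ is the bundle of row spaces. The first row $u_1$ does not depend on $s$, so it is a global section of $\gamma^*\mathcal S$. Likewise, $b$ is a global section of $\gamma^*\mathcal S^\perp$. Set $\omega=u_1\otimes b$.

The two coordinates of $b$ are algebraically independent over $\KK(V)$. In the reduced echelon basis of $\mathcal S$, the coordinates of $u_1$ are $u_{11},\dots,u_{1w}$. For condition (b), it remains to see that these are linearly independent over $L$. Suppose that $\sum_{j\le w}c_ju_{1j}=0$ with $c_j\in L$. Then the first coordinate function on $W$ kills the combination of the first $w$ columns of $u$ with coefficients $c_j$. As the $c_j$ are invariant, so do all $G$-translates of this function. The translates span $W^*$, because $W$ is simple. The columns are linearly independent, so every $c_j$ is zero. We are done by Theorem \ref{thm-criterion}.
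\end{proof}

\subsection{Three hypersurfaces}

\begin{lem}\label{lem-hypersurfaces}
The hypersurfaces defined by the following polynomials have no elementary homomorphism to a regular ring:
\begin{enumerate}[\quad\rm(1)]
\item $y_1z_1+\dots+y_tz_t$, for $t\ge3$;
\item the determinant of a generic $3\times3$ matrix;
\item the determinant of a generic symmetric $4\times4$ matrix, for $p$ odd.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be the list of variables. Then $P$ is the projective hypersurface, and $L=\KK(P)$. In the respective cases, let $H$ be the group
\[
\Gm\times\SO_{2t},\qquad\GL_3\times\GL_3,\qquad\GL_4.
\]
It acts transitively on the smooth locus of $P$, with smooth connected stabilizers. In case (3), connectedness holds because the group of orthogonal similitudes in dimension three is $\Gm\times\SO_3$. Consider the curves $m(s)$ given respectively by
\[
y=(1,s,0,\dots,0),\ z=0;\qquad
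\begin{pmatrix}0&s&1\\ s&0&0\\ 1&0&0\end{pmatrix};\qquad
\begin{pmatrix}0&1&s^2&s\\ 1&s^2&s&0\\ s^2&s&1&0\\ s&0&0&0\end{pmatrix}.
\]
Their degrees $d$ are $1$, $1$, and $2$. The two matrices have corank one for every $s\in\PP^1$, so all three curves lie in the smooth locus of $P$.

Set $k=\KK(H)$ and $\gamma(x)=g\cdot m(s)$, where $g$ is the generic point of $H$. The map $H\times\PP^1\to P$ is smooth, and its nonempty geometric fibers are connected. So we have a generic rational curve satisfying condition (a) of Theorem \ref{thm-criterion}.

Let $h$ be the linear form $z_1$, $x_{33}$, or $x_{44}$, respectively. It vanishes on $m$, so $dh$ is a section of $m^*\Omega_P\otimes\calO_{\PP^1}(d)$. Moreover, $h$ defines the tangent hyperplane to $P$ at $d$ points of the curve: at $s=0$ in case (1), at $s=\infty$ in case (2), and at both in case (3). Dividing $dh$ by the binary form that vanishes at these points gives a section of $m^*\Omega_P$. Let $\omega$ be its translate by $g$.

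A failure of condition (b) would give a nonzero rational vector field on $P$ that is killed by $\omega$. So it suffices to check that, for a general point $q=m(s)$, the translates of $h$ under the stabilizer of $q$ span the linear forms vanishing at $q$. Up to scalars, these translates are:
\begin{enumerate}[\quad\rm(1)]
\item the pairings with isotropic vectors that are orthogonal, but not proportional, to $q$;
\item the forms $x\mapsto\alpha^{\mathrm T}x\beta$ with $\alpha^{\mathrm T}q\beta=0$, $\alpha^{\mathrm T}q\ne0$, and $q\beta\neq0$;
\item the forms $x\mapsto\alpha^{\mathrm T}x\alpha$ with $\alpha^{\mathrm T}q\alpha=0$ and $q\alpha\ne0$.
\end{enumerate}
They are dense in the section by the hyperplane $q^\perp$ of, respectively, a quadric, the Segre variety $\PP^2\times\PP^2$, and the quadratic Veronese image of $\PP^3$. Each of these sections is reduced and irreducible, and hence spans $q^\perp$.
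\end{proof}

For a quadric of odd dimension in characteristic two, the same construction gives covectors that all vanish on the radical of the bilinear form. Condition (b) then fails, as it must in view of \eqref{eqn-example}.

\subsection{Main results}

\begin{thm}\label{thm-classical}
Let $d$, $m$, $n$, and $t$ be positive integers. Each ring below has an elementary homomorphism to a regular ring precisely in the stated cases.
\begin{enumerate}[\quad\rm(1)]
\item $\KK[X]/I_{t+1}(X)$, for $X$ generic of size $m\times n$: when $t=1$ or $\min\{m,n\}\le t$.
\item $\KK[X]/\Pf_{2t+2}(X)$, for $X$ alternating of size $n$: when $n\le 2t+1$.
\item $\KK[X]/I_{d+1}(X)$, for $X$ symmetric of size $n$: when $n\le d$, or $d=1$, or $d=2$ and $p$ is odd.
\item The Pl\"ucker ring of $\Gr(d,n)$, for $d\le n$: when $d=1$ or $d\ge n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
In the stated cases, the ring is either regular, or the invariant ring of one of the linearly reductive group schemes $\Gm$, $\mu_2$, and $\mathrm O_2$ ($p$ odd) acting on a polynomial ring. We prove the converse.

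The rings in (2) and (4) are the invariants of $\Sp_{2t}$ and $\SL_d$ acting on $n$ copies of the standard representation \cite{DP}. So these cases follow from Theorem \ref{thm-semisimple}.

In (1) and (3), setting rows and columns of $X$ equal to zero gives a retraction onto the ring of a submatrix. Inverting $x_{11}$ gives, by row and column operations, a localized polynomial extension of the ring in which the matrix and the minors both have size one less. That smaller ring is a retract of the localization. By Lemma \ref{lem-permanence}, case (1) reduces to Lemma \ref{lem-hypersurfaces}(2), and case (3) with $p$ odd reduces to Lemma \ref{lem-hypersurfaces}(3).

For $p=2$, case (3) reduces to the symmetric $3\times3$ determinant. In characteristic two, this equals
\[
x_{11}(x_{22}x_{33}+x_{23}^2)+x_{22}(x_{11}x_{33}+x_{13}^2)+x_{33}(x_{11}x_{22}+x_{12}^2).
\]
The polynomial ring $\KK[X]$ is finite over the subring generated by the six displayed factors. So the hypersurface is a finite extension of the quadric in Lemma \ref{lem-hypersurfaces}(1) with $t=3$, and Lemma \ref{lem-permanence} applies.
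\end{proof}

We recall the nullcones studied in \cite{PTW}. For a $2t\times n$ matrix $Y$ of indeterminates, the \emph{symplectic nullcone} is the quotient of $\KK[Y]$ by the symplectic pairings of the columns of $Y$. For matrices $Y$ and $Z$ of indeterminates of sizes $m\times t$ and $t\times n$, and integers $r+r'\le t$, the \emph{variety of complexes} is defined by the ideal $I_{r+1}(Y)+I_{r'+1}(Z)+(YZ)$.

\begin{thm}\label{thm-nullcones}
The symplectic nullcone has an elementary homomorphism to a regular ring if and only if $t=1$ or $n=1$. A variety of complexes with $r,r'\ge1$ and $t\ge3$ has none.
\end{thm}

\begin{proof}
The symplectic nullcone is a Segre product for $t=1$, and a polynomial ring for $n=1$. Otherwise, keeping only the first two columns of $Y$ gives a retraction onto a nondegenerate quadric in $4t$ variables. For the variety of complexes, keeping only the first row of $Y$ and the first column of $Z$ gives a retraction onto a nondegenerate quadric in $2t$ variables. Now use Lemmas \ref{lem-permanence} and \ref{lem-hypersurfaces}(1).
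\end{proof}

\begin{cor}
For $2\le d\le n-2$, there is no surjective morphism, separable or not, from a normal projective toric variety onto $\Gr(d,n)$.
\end{cor}

\begin{proof}
The section ring of the pullback of $\calO(1)$ would be a normal affine semigroup ring, finite over the Pl\"ucker ring. Such a ring is the invariant ring of a torus acting on a polynomial ring \cite{Ho}. This contradicts Theorem \ref{thm-classical}(4).
\end{proof}

\section{Pure embeddings do not lift modulo $p^2$}

A homomorphism of $\KK$-algebras \emph{lifts modulo $p^2$} if it is the reduction of a homomorphism of flat algebras over the Witt ring $W_2(\KK)$. For example, this holds for any homomorphism obtained by base change from torsion-free $\ZZ$-algebras.

\begin{thm}\label{thm-lift}
Let $G$ be a reductive group and $V$ a finite dimensional $G$-module. Set $S=\KK[V]$ and $R=S^G$. Let $U\subseteq\Spec R$ be the largest open set over which the quotient map $\pi$ is a principal $G$-bundle. Assume that $V\smallsetminus\pi^{-1}(U)$ has codimension at least three. If a pure homomorphism from $R$ to a smooth $\KK$-algebra $T$ lifts modulo $p^2$, then the identity component of $G$ is a torus.
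\end{thm}

The hypothesis on the codimension holds, for instance, when $G$ is a closed subgroup of $\SL(W)$ and $V$ has $W^{\oplus(\dim W+2)}$ as a direct summand.

\begin{proof}
The set $U$ is smooth and stable under scaling. Write $\Omega$ for its cotangent bundle and $F$ for its Frobenius map.

\textbf{Part 1.} We show that $F$ lifts modulo $p^2$, using the obstruction class of \cite{MS}. Let $\widetilde\phi\colon\widetilde R\to\widetilde T$ be the given lift, and $\widetilde U$ the open set of $\Spec\widetilde R$ corresponding to $U$. Both $\widetilde U$ and $\widetilde T$ are smooth over $W_2(\KK)$. Choose a Frobenius lift $F_T$ on $\widetilde T$, and Frobenius lifts $F_i$ on a finite cover of $\widetilde U$ by principal open sets.

The differences $(F_i-F_j)/p$ form a \v Cech cocycle with values in the dual of $F^*\Omega$. After tensoring the \v Cech complex with $T$, this cocycle is the coboundary of the cochain $(\widetilde\phi F_i-F_T\widetilde\phi)/p$. A pure homomorphism is injective on the cohomology of every complex of $R$-modules. So the cocycle is itself a coboundary, and the $F_i$ can be corrected so that they glue.

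The derivative of the resulting lift, divided by $p$, is a map $\xi\colon\Omega\to F_*\Omega$. It takes values in the closed forms, and splits the Cartier operator $C$. Since $C$ is homogeneous, we may replace $\xi$ by its component of degree zero. As in \cite{BTLM}, the map $\xi$ is a split monomorphism. Indeed, with $n=\dim U$, a retraction sends a form $\beta$ to the homomorphism
\[
\Omega^{n-1}\longrightarrow\Omega^n,\qquad\alpha\longmapsto C\big(\beta\wedge(\wedge^{n-1}\xi)(\alpha)\big).
\]

\textbf{Part 2.} For a finite dimensional $G$-module $N$, let $N_U$ be the associated vector bundle on $U$. The cotangent sequence of $\pi$ descends to an exact sequence
\[
0\longrightarrow\Omega\longrightarrow\mathcal E\longrightarrow\frakg^*_U\longrightarrow0,
\]
where $\frakg$ is the Lie algebra of $G$. By the hypothesis on the codimension, $H^0(\pi^{-1}U,\calO)=S$ and $H^1(\pi^{-1}U,\calO)=0$. Hence
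\[
\Ext^i(N_U,\mathcal E)=H^i(G,N^*\otimes\Omega_{S/\KK})\qquad\text{for } i=0,1.
\]
These modules vanish in degree zero, because $\Omega_{S/\KK}$ lives in positive degrees. The connecting homomorphism therefore gives an isomorphism
\[
\Hom_G(N,\frakg^*)\ \cong\ \Ext^1(N_U,\Omega)_0,
\]
natural in $N$.

\textbf{Part 3.} The bundle $F^*N_U$ is associated with the Frobenius twist $N^{(1)}$. By Part 1, $\xi$ induces an injection
\[
\Ext^1(N_U,\Omega)\longrightarrow\Ext^1(N_U,F_*\Omega)=\Ext^1(F^*N_U,\Omega).
\]
By Part 2, its degree zero part is an injection $\Hom_G(N,\frakg^*)\to\Hom_G(N^{(1)},\frakg^*)$. By naturality, it has the form $f\mapsto\psi\circ f^{(1)}$, where $\psi\colon(\frakg^*)^{(1)}\to\frakg^*$ is the image of the identity.

The kernel of $\psi$ is $N^{(1)}$ for some submodule $N\subseteq\frakg^*$. The inclusion of $N$ is then sent to zero, so $N=0$. Thus $\psi$ is an isomorphism, and the finite set of weights of $\frakg^*$ is stable under multiplication by $p$. It follows that $G$ has no roots.
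\end{proof}

We end with the case of the question in \cite{HJPS} that remains.

\begin{que}\label{que-final}
Is $\KK[y_1,y_2,y_3,z_1,z_2,z_3]/(y_1z_1+y_2z_2+y_3z_3)$ a pure subring of a regular ring?
\end{que}

This is the invariant ring of $\SL_2$ acting on four vectors. By Popescu's theorem, a positive answer would give a pure embedding in a smooth algebra. Theorems \ref{thm-semisimple} and \ref{thm-lift} show that this embedding could be neither elementary nor liftable modulo $p^2$. We expect that there is none, but we have not been able to prove it.

\end{document}
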